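# Two Rounds Are Necessary and Sufficient for Byzantine-Resilient Gradient Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gradient coding can recover the exact gradient despite $s$ malicious workers with replication $s+1$ instead of $2s+1$, provided that the main node questions the workers and recomputes a few of the $p$ partial gradients. Known low-communication schemes find these gradients by binary search, so their number of rounds grows with $p$. We show that two rounds suffice if the main node can send private random challenges. For every additive gradient code with replication $s+u$, our scheme uses at most $\lfloor s/u\rfloor$ local computations and a communication overhead growing as $\log^3 p$. It outputs the exact gradient, except with arbitrarily small probability, against a computationally unbounded adversary. Two converses show that this is the exact round complexity and that privacy is essential. One round forces costs polynomial in $p$, and without private randomness, polylogarithmic costs require $\Omega(\log p/\log\log p)$ rounds. The scheme extends from sums to all aggregation rules computed by shallow circuits.

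## I. Introduction

Suppose that a main node trains a model by gradient descent and delegates the gradient computations to workers, of which up to $s$ are malicious. Gradient codes [1], [2] recover the full gradient from all but $s$ responses, and require each sample to be stored at least $s+1$ times. Correcting $s$ wrong responses, as DRACO [3] does, raises the replication to $2s+1$.

Hofmeister, Maßny, Yaakobi, and Bitar [4] showed how to avoid this doubling. When two workers disagree, the main node runs a binary search for a partial gradient on which they disagree, and computes that gradient itself. For fractional repetition with $m$ groups and replication $s+u$, their scheme needs $\lfloor s/u\rfloor$ local computations, which they prove optimal. Jain et al. [5] treat all regular data assignments, with up to $s+1-u$ local computations. Rajesh, Karamchandani, and Prabhakaran [6] study the number of local computations for replicated independent tasks.

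These savings cost latency. The scheme of [4] takes up to $(s-u+1)(2\lceil\log(p/m)\rceil+1)$ rounds within one descent step, and [5] also performs binary searches one after another. The trade-off involving the number of rounds is left open in [4]. The same kind of sequential search underlies refereed delegation [7], the certified sums of refereed learning [8], and debate on circuits [9].

Feige and Kilian [10] and Kol and Raz [11] showed that private coins can reduce a dispute between two provers to one round. Their referees, however, need the whole input or its low-degree extension. Here that would mean computing all $p$ partial gradients.

In this work, we determine the number of rounds needed by a main node that can afford only a few local computations. With private coins it is exactly two, regardless of $s$. Without them it is nearly logarithmic in $p$. Our construction replaces binary search by random weights, as in the isolation lemma [12], and follows [10] in hiding one random value from one party. The main difficulty is that a malicious worker is not committed to any list of values and can move its lie after seeing a question. We show that moving a lie leaves evidence that an opponent cannot forge.

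*Organization.* Section II states the problem, Section III gives an example, and Section IV presents the results. Section V defines the framework. The converses are proved in Section VI, and the scheme is constructed and analyzed in Section VII. Sections VIII and IX contain a discussion and the conclusion.

## II. Problem Setting

*Notation.* We write $[a]=\{1,\dots,a\}$. The Hamming weight of $x$ is $|x|$, and $\mathbf e_i$ is the $i$-th unit vector. Logarithms are binary unless written $\ln$.

There are $p\ge2$ samples. Their partial gradients $\mathbf g_1,\dots,\mathbf g_p$ are arbitrary elements of $\mathcal A^d$, where $\mathcal A$ is a nontrivial finite abelian group. The main node wants $\mathbf g=\sum_i\mathbf g_i$. It can obtain any one $\mathbf g_i$ by a *local computation*.

There are $n$ workers, at most $s$ of them malicious. The samples are partitioned into $m$ blocks. Each block is stored by $\rho=s+u$ workers, called its *holders*. We assume $1\le u\le s$, which is the range below the replication of DRACO.

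Let $\mathbf g_{\mathcal B}$ be the sum of the partial gradients in block $\mathcal B$. In an *additive gradient code*, the initial response of worker $j$ is
$$\mathbf z_j=\sum_{\mathcal B\text{ stored by }j}\varphi_{j,\mathcal B}(\mathbf g_{\mathcal B}),$$
where the maps $\varphi_{j,\mathcal B}:\mathcal A^d\to\mathcal A^{d'}$ are additive and any $n-s$ correct responses determine $\mathbf g$.

This covers every linear gradient code for $s$ stragglers. Over a field with more than $n$ elements, such a code exists for every assignment with replication $\rho$ [5, Lemma 1], and one can take $m\le\binom n\rho$. In *fractional repetition*, each worker stores one block and returns its sum.

## III. Motivating Example

Four envelopes, labeled $00,01,10,11$, contain numbers known to Pia and Quinn. The two announce different totals, and one of them is honest. Rita may ask two rounds of questions and open one envelope.

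Rita draws weights $\omega_1,\omega_2$ and places envelope $v$ on level $\omega_1v_1+\omega_2v_2$. She tells Pia both weights. For each level, Pia reports the total and the subtotals by each label bit.

Quinn is told only one weight, say $\omega_2$. He reports two lists, for $v_1=0$ and $v_1=1$, each arranged by $\omega_2v_2$. Rita shifts the second list by $\omega_1$, adds it to the first, and compares the result with Pia's report.

Suppose that $\omega_1=\omega_2=3$, so that $01$ and $10$ share a level, and that Pia overstates envelope $10$. The subtotals reveal this label, and Rita asks about it in the second round. If Pia repeats the lie, opening the envelope exposes her. If she retracts it, she must move the surplus to $01$. The players have then contradicted each other on level 3 both for $v_1=0$ and for $v_1=1$.

A lying Quinn could produce this pattern only by aligning errors in his two lists, which requires guessing $\omega_1$. The pattern is therefore evidence against Pia. Section VII makes this reasoning work when each level contains many envelopes and the liar answers arbitrarily.

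## IV. Main Results

As in [4], we count the rounds $r$ after the initial responses, the local computations $c$, and the total number $\kappa$ of bits sent by the workers in these rounds. The error probability is $\varepsilon$. Let $p_0\ge p/m$ be the size of the largest block. The converses assume $p_0\ge4$.

*a) Lower bound without private randomness.* The first result covers all deterministic schemes, and all schemes whose coins the adversary can observe.

**Theorem 1.** There is an absolute constant $\alpha>0$ such that every public-coin scheme with $r\ge1$ and $\varepsilon\le1/20$ satisfies
$$\kappa+c+r+\log p_0\ \ge\ p_0^{\alpha/r}.$$
In particular, $\kappa+c\le\operatorname{polylog}(p_0)$ requires $r=\Omega(\log p_0/\log\log p_0)$.

*b) Lower bound for one round.* A single round remains expensive even with private coins.

**Theorem 2.** Every private-coin scheme with $r=1$ and $\varepsilon\le1/20$ satisfies
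$$(c+1)(\kappa+\log p_0)^3=\Omega(p_0).$$

*c) Two-round scheme.* Our main result is that a second round reduces the cost exponentially.

**Theorem 3.** For every additive gradient code with replication $s+u$ and every $0<\varepsilon\le1/2$, there is a private-coin scheme with error at most $\varepsilon$ and
$$r=2,\qquad c\le\lfloor s/u\rfloor,\qquad \kappa=O\!\left(ms^2(\log^3p+s)\log^2\frac{ms}{\varepsilon}\,\log|\mathcal A|\right).$$
For fractional repetition, the overhead improves to
$$\kappa=O\!\left(s^2(\log^3p+s)\log\frac s\varepsilon\,\log|\mathcal A|\right).$$
The implied constants are absolute.

Thus, for fixed $s$, $m$, $\mathcal A$, and $0<\varepsilon\le 1/20$, the least number of rounds compatible with polylogarithmic $\kappa+c$ is exactly two.

*d) General aggregation rules.* Two rounds also suffice for nonlinear functions of the partial gradients.

**Theorem 4.** Let $n=s+u$ workers store all samples. Let $\Psi(\mathbf g_1,\dots,\mathbf g_p)$ be computed by a Boolean circuit of fan-in two, depth $D$, and size $S$, counting inputs. If the initial responses are claimed values of $\Psi$, then the main node can recover $\Psi$ with private coins, error at most $\varepsilon$, and
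$$r=2,\qquad c\le\lfloor s/u\rfloor,\qquad\kappa=\operatorname{poly}(s,D,\log S,\log(1/\varepsilon)).$$

Examples of polylogarithmic depth include coordinate-wise medians, trimmed means, and floating-point summation along a balanced tree. For $s=u=1$ and one-bit inputs, Theorem 4 gives a two-round refereed game for circuit evaluation in which the referee reads a single input bit. By Theorem 2, one round cannot achieve this even for parity.

## V. Gradient Coding with Private Challenges

We add randomness to the framework of [4].

**Definition 1.** A *scheme* begins with the initial responses and continues for $r$ rounds. In each round:

1. The main node tosses fresh coins and sends each worker a query, which fixes the length of the response.
2. The workers respond. An honest response is a prescribed function of the worker's partial gradients and the queries it has received.
3. The main node may perform local computations, chosen adaptively.

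After the last responses, the main node may toss further coins for its remaining decisions. It then outputs $\widehat{\mathbf g}$. Coins take finitely many values. The bounds $c$ and $\kappa$ must hold whatever the workers send. Missing or malformed responses are read as zeros.

**Definition 2.** The adversary is computationally unbounded, knows all partial gradients, and controls a fixed set of at most $s$ workers. In a *private-coin* scheme, it sees only the messages to and from these workers. In a *public-coin* scheme, it also sees every coin when it is tossed. A scheme has *error at most* $\varepsilon$ if $\Pr[\widehat{\mathbf g}\ne\mathbf g]\le\varepsilon$ for all partial gradients and all adversaries.

## VI. Fundamental Limits

### A. Attack by Two Camps

Split the holders of a largest block into camps $\mathcal P$ and $\mathcal Q$ of at most $s$ workers each. One camp will be malicious, and all other workers will be honest. Fix a nonzero $\mathbf a\in\mathcal A^d$. For $x\in\{0,1\}^{p_0}$, let the partial gradients in this block be $x_i\mathbf a$, and let all others be zero. Then $\mathbf g=|x|\mathbf a$, and workers outside the camps have no information about $x$.

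A camp *claims* $w$ if it sends the initial responses that are correct when $|x|=w$. We represent its responses in a round by a string in $\{0,1\}^\kappa$, of which the main node reads the requested number of bits. Once all coins, claims, and strings are fixed, the output is computed by a decision tree in $x$ of depth at most $c$.

We use two published results. The *average sensitivity* of a Boolean function is the expected number of neighbors of a uniform input at which the function takes a different value.

**Fact 1 [16].** An AND/OR circuit on literals with unbounded fan-in, depth $D$, and size $S\ge2$ has average sensitivity at most $(O(\log S))^{D-1}$.

**Fact 2 [17].** A CNF of width $k$ on $p_0$ variables has at most $2^{p_0-j/k}$ satisfying assignments with at least $j$ non-satisfying neighbors.

### B. Limits for Public Coins

We convert a game into a circuit, as in [14], after sampling its random moves, as in [15].

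*Proof of Theorem 1.* Let $q$ be the order of $\mathbf a$. Set $f(x)=1$ if the residue of $|x|$ in $\{0,\dots,q-1\}$ is odd, and $f(x)=0$ otherwise. Among any two consecutive weight increments, at least one changes $f$. The average sensitivity of $f$ is therefore at least
$$\mathbb E\min(|x|,p_0-|x|)\ge(p_0-\sqrt{p_0})/2\ge p_0/4.$$

Consider the following game of perfect information. The camps choose their claims. Each round consists of a random move, a string from $\mathcal P$, and a string from $\mathcal Q$. A last random move follows. Camp $\mathcal P$ wins if the output is $w\mathbf a$ for an odd $w\in\{0,\dots,q-1\}$. Let $V(x)$ be its winning probability under optimal play. Either camp can play honestly, so $|V(x)-f(x)|\le1/20$.

Put $B=\lceil\kappa+c+r+\log(p_0+1)\rceil$ and $k=K_0B^5$, where $K_0$ is a large integer constant. Proceeding from the root, replace each random move by a uniform choice among $k$ independent samples of it. The sampled tree has at most $2(k2^B)^{3B}$ nodes.

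Fix $x$. At each random node, compare its original value with the average original value of its sampled children. By Hoeffding's inequality, they differ by more than $1/(4B)$ with probability at most $2\exp(-K_0B^3/8)$. For large $K_0$, with probability at least $15/16$ this happens at no node.

In that case the value $\widetilde V(x)$ of the sampled game is within $(r+1)/(4B)\le1/4$ of $V(x)$, by induction from the leaves. We can thus fix the samples so that the predicate $\widetilde V(x)\ge1/2$ equals $f(x)$ on at least $15/16$ of all inputs. Its average sensitivity is at least $p_0/4-2p_0/16=p_0/8$.

All values in the sampled game are multiples of $k^{-(r+1)}$ in $[0,1]$. For each node and each such threshold, we express that the node's value reaches the threshold.

- At a leaf, this is a DNF of size $2^{O(c)}$.
- At a move of a camp, it is an OR or an AND over the children.
- At a random move, it is an OR, over all $k$-tuples of thresholds with sufficiently large average, of an AND over the children.

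The circuit has depth $O(r)$ and size $2^{O(B^7)}$. Fact 1 gives $p_0/8\le B^{O(r)}$, which proves the theorem. ∎

### C. Limits for One Round

*Proof of Theorem 2.* We may assume $c\ge1$. Put $w=\lceil p_0/2\rceil$, and let $\mathcal P$ claim $w$ and $\mathcal Q$ claim $w-1$. The queries then depend only on the coins $\xi$. Let $Q(\xi)$ be the queries to $\mathcal Q$, and let $\pi(\xi,y)$ be the honest string of $\mathcal P$ on input $y$.

Let $T(\xi,\pi,Z;x)$ indicate that the output is $w\mathbf a$ when the camps send $\pi$ and $Z$ and local computations are answered according to $x$. Fix $y$ with $|y|=w$ and consider two attacks.

1. The input is $y$, and $\mathcal Q$ sends the most damaging string given its queries. Except with probability $4\varepsilon$ over $Q$, every $Z$ must satisfy
$$\Pr[T(\xi,\pi(\xi,y),Z;y)=0\mid Q]\le1/4.$$
2. The input is $y-\mathbf e_i$, where $y_i=1$, and $\mathcal P$ answers as if it were $y$. Except with probability $4\varepsilon$ over $Q$, the honest string $Z_i(Q)$ of $\mathcal Q$ must satisfy
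$$\Pr[T(\xi,\pi(\xi,y),Z_i(Q);y-\mathbf e_i)=1\mid Q]\le1/4.$$

Draw $Q$, and then draw $\xi_1,\dots,\xi_k$ independently conditioned on $Q$, with $k=8\kappa+25$. Define
$$\Phi_y(x)=\bigwedge_{Z\in\{0,1\}^\kappa}\ \operatorname*{Maj}_{l\in[k]}\,T(\xi_l,\pi(\xi_l,y),Z;x).$$
Each majority is a decision tree of depth at most $kc$, so $\Phi_y$ is a CNF of width $kc$.

An event of probability at most $1/4$ occurs in a majority of the samples with probability at most $e^{-k/8}\le2^{-\kappa}/20$. Since $4\varepsilon+1/20\le1/4$, we obtain
$$\Pr[\Phi_y(y)=0]\le1/4,\qquad\Pr[\Phi_y(y-\mathbf e_i)=1]\le1/4.$$
By Markov's inequality, with probability at least $1/4$, the formula $\Phi_y$ accepts $y$ and rejects at least $w/2\ge p_0/4$ of its neighbors. Fix samples for which this holds for at least a quarter of all $y$ of weight $w$.

Now $\Phi_y$ is determined by the $k\kappa$ bits of the strings $\pi(\xi_l,y)$. Applying Fact 2 to each possible formula gives
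$$\frac{2^{p_0}}{4(p_0+1)}\le\frac14\binom{p_0}{w}\le2^{k\kappa}\,2^{p_0-p_0/(4kc)}.$$
Hence $p_0\le4kc\,(k\kappa+\log(4p_0+4))$. ∎

## VII. Construction and Analysis of a Two-Round Scheme

We first construct an *audit*, in which one worker, the *prover*, defends a claimed sum against another, the *auditor*. We then run audits in parallel.

### A. Labels and Profiles

Set $\delta=10^{-5}$, $W=33/\delta$, and $N=20\lceil(\log p)/10\rceil$. We label samples by binary vectors satisfying integer checks with the unique-neighbor property of expander codes [13]. Appendix A proves the following lemma.

**Lemma 1.** There are an integer matrix $\mathbf H$ with $N$ columns and an integer vector $\sigma$ such that:

1. $\mathbf Hv=\sigma$ has at least $p$ solutions $v\in\{0,1\}^N$;
2. for every nonempty $\mathcal E\subseteq[N]$ with $|\mathcal E|\le\delta N$, some row of $\mathbf H$ restricted to $\mathcal E$ is a unit vector.

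Give the samples distinct solutions as labels. An audit concerns values $x_v$ in a finite abelian group $\mathbb G$, one for each sample of a block. Set $x_v=0$ for all other $v\in\{0,1\}^N$.

A *profile* is a vector $f=(f_0,\dots,f_N)\in\mathbb G^{N+1}$. Its *mass* is $f_0$, and its two *sides* at coordinate $t\in[N]$ are
$$f[t,1]=f_t,\qquad f[t,0]=f_0-f_t.$$
It is *valid* if $\mathbf H(f_1,\dots,f_N)^{\mathsf T}=\sigma f_0$. Differences of valid profiles are valid.

The profile of a set $\mathcal S\subseteq\{0,1\}^N$ is $\sum_{v\in\mathcal S}(1,v)\,x_v$. It is valid, and its side $[t,\beta]$ is the sum of $x_v$ over those $v\in\mathcal S$ with $v_t=\beta$.

A family of profiles *splits at* $t$ if some member has $f[t,0]\ne0$ and some member, possibly the same, has $f[t,1]\ne0$. A family with few splits behaves as if it were concentrated at one point.

**Lemma 2.** If a family of valid profiles splits at no more than $\delta N$ coordinates, then there is $b\in\mathbb Z^N$ such that every member satisfies $f=(1,b)f_0$.

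*Proof.* If the family does not split at $t$, some $b_t\in\{0,1\}$ satisfies $f_t=b_tf_0$ for all members. Let $\mathcal E$ be the set of coordinates where $b$ is still undefined. If it is nonempty, choose a row $l$ whose restriction to $\mathcal E$ is the unit vector at some $t$. Validity gives
$$f_t=\Big(\sigma_l-\sum_{k\notin\mathcal E}\mathbf H_{l,k}b_k\Big)f_0$$
for all members. This defines $b_t$. Repeat until $\mathcal E$ is empty. ∎

The vector $b$ need not be binary, so we specify how to round it. For $y\in\{0,1\}^N$, put
$$\chi_y(b)=\prod_{l\in[N]}\big(y_lb_l+(1-y_l)(1-b_l)\big).$$
Suppose that $f=(1,b)f_0\ne0$ for some $b\in\mathbb Z^N$. Since $\sum_y\chi_y(b)=1$, some $y$ satisfies
$$\chi_y(b)f_0\ne0.\tag{1}$$
Let $\operatorname{cand}(f)$ be the lexicographically first such $y$. This does not depend on the choice of $b$, which is unique modulo the order of $f_0$. For all other profiles, let $\operatorname{cand}(f)$ be the zero vector.

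### B. Special Case of Two Workers

The prover states its claim for $\sum_vx_v$ no later than its first-round response. An audit consists of $M$ independent parallel *trials*. In each trial, the main node draws $\omega\in[W]^N$ and $t\in[N]$ uniformly and independently. Define *levels* and *cells* by
$$\mathcal L_h=\{v:\langle\omega,v\rangle=h\},\qquad\mathcal C_{\beta,\nu}=\Big\{v:v_t=\beta,\ \sum_{l\ne t}\omega_lv_l=\nu\Big\},$$
where $0\le h\le NW$, $\beta\in\{0,1\}$, and $0\le\nu\le(N-1)W$. Cells with other indices are empty and count as reported with profile zero. The cells do not depend on $\omega_t$, and each level is a disjoint union
$$\mathcal L_h=\mathcal C_{0,h}\cup\mathcal C_{1,h-\omega_t}.\tag{2}$$

**Round 1.** The prover receives $\omega$ and reports a profile $F_h$ for every level. The auditor receives $t$ and all weights except $\omega_t$, and reports a profile for every cell.

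Using (2), the main node assembles the auditor's version $F'_h$ of each level and computes $D_h=F_h-F'_h$. The *candidate* is $y=\operatorname{cand}(D_h)$ for the largest $h$ with $D_h\ne0$. If there is no such $h$, then $y=0$.

**Round 2.** Both workers receive $y$. The sets
$$\mathcal S_k=\{v:v_l=y_l\text{ for all }l<k,\ v_k\ne y_k\},\qquad k\in[N],$$
partition $\{0,1\}^N\setminus\{y\}$. The prover reports a value $\widetilde x$ for $x_y$ and a profile $F_{h,k}$ for every $\mathcal L_h\cap\mathcal S_k$. If $y$ labels no sample of the block, the main node sets $\widetilde x=0$. The auditor reports the mass of every $\mathcal C_{\beta,\nu}\cap\mathcal S_k$.

**Checks.** The main node tests four conditions, all of which an honest prover satisfies.

- (C1) All of the prover's profiles are valid.
- (C2) The masses of the $F_h$ add up to the claim.
- (C3) The mass of $F_h$ is the sum of the masses of $F_{h,1},\dots,F_{h,N}$, plus $\widetilde x$ if $y\in\mathcal L_h$.
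- (C4) $F_{h,k}[k,y_k]=0$, and $F_{h,k}[l,1-y_l]=0$ for all $l<k$.

**Alarm.** Given $h$ and $\beta$, write $\mathcal C=\mathcal C_{\beta,h-\beta\omega_t}$. There is a *conflict at* $(h,\beta)$ if the list
$$F_h[t,\beta],\ F_{h,1}[t,\beta],\ \dots,\ F_{h,N}[t,\beta]$$
differs from the auditor's list of masses for $\mathcal C,\ \mathcal C\cap\mathcal S_1,\dots,\mathcal C\cap\mathcal S_N$. The trial raises an *alarm* if a conflict exists and the highest level with a conflict has one for both values of $\beta$.

The audit *rejects* the prover if a check fails or at least $\delta M/2$ trials raise an alarm.

The next two lemmas allow the candidates to be shown to all workers in round 2. They also allow other audits, with independent coins, to run in parallel.

**Lemma 3.** An honest prover is rejected with probability at most $2^{-\delta M/2}$.

*Proof.* Fix all randomness except the hidden weight $\omega_t$ of each trial of this audit. The adversary's first-round view is then fixed. So are its first-round responses and the candidates of all other audits.

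Consider one trial. Let $E_{\beta,\nu}$ be the true profile of $\mathcal C_{\beta,\nu}$ minus the reported one, so that
$$D_h=E_{0,h}+E_{1,h-\omega_t}.$$
If all errors vanish for one value of $\beta$, then $y$ does not depend on $\omega_t$. Otherwise, let $\nu_\beta$ be the largest index with $E_{\beta,\nu_\beta}\ne0$. Unless $\omega_t=\nu_0-\nu_1$, the highest nonzero $D_h$ equals $E_{0,\nu_0}$ or $E_{1,\nu_1}$. Hence $y$ takes at most three values as $\omega_t$ varies.

Given the auditor's responses in both rounds, let $\nu'_\beta$ be the largest $\nu$ for which it reported a wrong mass for $\mathcal C_{\beta,\nu}$ or for some $\mathcal C_{\beta,\nu}\cap\mathcal S_k$. An alarm requires that both indices exist and that $\omega_t=\nu'_0-\nu'_1$. Fixed responses therefore cause an alarm for at most one value of $\omega_t$.

Let $\theta=\lceil\delta M/2\rceil$. Choose a set of $\theta$ trials and fix the hidden weights of all other trials. As the remaining $\theta$ weights vary, the adversary's entire view takes at most $3^\theta$ values. Each view causes alarms in all $\theta$ trials for at most one choice of these weights. A union bound over the sets of trials bounds the rejection probability by
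$$\binom M\theta\Big(\frac3W\Big)^\theta\le\Big(\frac{6e}{\delta W}\Big)^\theta\le2^{-\theta}.\qquad∎$$

**Lemma 4.** Suppose that the auditor is honest. The probability that the claim is wrong, all values $\widetilde x$ are correct, and the prover is not rejected is at most $e^{-\delta M/8}$.

*Proof.* Each $F'_h$ is the true profile of $\mathcal L_h$, whatever $t$ is. The candidates and the adversary's view are thus independent of the coordinates $t$ of this audit. Fix all other randomness. We may assume that the claim is wrong, all checks pass, and all $\widetilde x$ are correct, since none of these conditions depends on those coordinates.

Consider one trial. Let $D_{h,k}$ be $F_{h,k}$ minus the true profile of $\mathcal L_h\cap\mathcal S_k$. By (C2), some $D_h$ is nonzero. Let $h$ be the largest level at which the family
$$\mathcal F=\{D_h,D_{h,1},\dots,D_{h,N}\}$$
has a nonzero member. There are no conflicts above $h$, so the trial raises an alarm whenever $\mathcal F$ splits at $t$.

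We claim that $\mathcal F$ splits at more than $\delta N$ coordinates. Suppose otherwise. By (C1), Lemma 2 provides a common vector $b$. Put $\gamma_l=y_lb_l+(1-y_l)(1-b_l)$, so that $f[l,y_l]=\gamma_lf_0$ for every $f\in\mathcal F$. Let $\lambda$ be the mass of $D_h$ and $\mu_k$ the mass of $D_{h,k}$. Both the reported and the true profiles satisfy (C3) and (C4), with the same value $\widetilde x=x_y$. Subtracting gives
$$\lambda=\sum_k\mu_k,\qquad\gamma_k\mu_k=0,\qquad\gamma_l\mu_k=\mu_k\quad(l<k).\tag{3}$$

*Case 1: $D_h\ne0$.* Then $h$ is the level that determined the candidate, so $y=\operatorname{cand}(D_h)$. By (1), $(\prod_l\gamma_l)\lambda\ne0$. By (3), however, $\prod_l\gamma_l$ annihilates every $\mu_k$, and hence also $\lambda$.

*Case 2: $D_h=0$.* Then some $D_{h,k}=(1,b)\mu_k$ is nonzero. Take the smallest $k$ with $\mu_k\ne0$. By (3),
$$0=(1-\gamma_k)\lambda=\sum_{k'\ge k}(1-\gamma_k)\mu_{k'}=\mu_k.$$

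Both cases are contradictory, which proves the claim. The trials therefore raise alarms independently, each with probability greater than $\delta$. By the Chernoff bound, fewer than $\delta M/2$ alarms occur with probability at most $e^{-\delta M/8}$. ∎

### C. General Case

Let $\widetilde{\mathbf z}_j$ be the initial response received from worker $j$. Set
$$\ell=\lceil\log(2s/\varepsilon)\rceil,\qquad M=\lceil(8/\delta)\ln(2m\rho^2/\varepsilon)\rceil.$$

1. **Round 1.** The main node broadcasts a uniform matrix $\mathbf R\in\{0,1\}^{\ell\times d'}$. Each worker $j$ states a claim for $\mathbf R\varphi_{j,\mathcal B}(\mathbf g_{\mathcal B})$ for each of its blocks. In the same round, an audit starts for every block $\mathcal B$ and every ordered pair $(j,j')$ of its holders. It has prover $j$, auditor $j'$, group $\mathbb G=\mathcal A^\ell$, and values $\mathbf R\varphi_{j,\mathcal B}(\mathbf g_i)$ for $i\in\mathcal B$.

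2. **Round 2.** All audits are completed. Whenever a candidate $y$ labels a sample of the audited block, every holder of that block reports the corresponding value $x_y$. The prover's report is its $\widetilde x$.

3. **Elimination.** The main node eliminates every worker rejected in an audit, and every worker $j$ whose claims do not add up to $\mathbf R\widetilde{\mathbf z}_j$.

4. **Voting.** The main node processes the reports for one candidate at a time, using the voting rule of [4]. Among the remaining holders, it eliminates those whose value has fewer than $u$ supporters. If two different values remain, it computes the partial gradient locally and eliminates all holders with a wrong value. It aborts rather than exceed $\lfloor s/u\rfloor$ local computations.

5. **Decoding.** The main node decodes from the initial responses of the remaining workers.

Steps 3–5 involve no communication.

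### D. Properties of the Scheme

*Proof of Theorem 3.* The matrix $\mathbf R$ is drawn after the initial responses. A uniform binary row annihilates a fixed nonzero vector over $\mathcal A$ with probability at most $1/2$. Hence, except with probability $s2^{-\ell}\le\varepsilon/2$, every wrong initial response satisfies $\mathbf R\widetilde{\mathbf z}_j\ne\mathbf R\mathbf z_j$.

There are at most $m\rho^2$ audits. Apply Lemma 3 to those with an honest prover, and Lemma 4 to those with a malicious prover and an honest auditor. The exceptional events have total probability at most $m\rho^2e^{-\delta M/8}\le\varepsilon/2$. Assume from now on that no exceptional event occurs.

No honest worker is eliminated in Step 3. Every block has at least $u$ honest holders, so the true value always has at least $u$ supporters. Thus Step 4 eliminates no honest worker either. A local computation takes place only when a wrong value has at least $u$ remaining supporters. These are all malicious and are then eliminated. Therefore $\lfloor s/u\rfloor$ computations suffice, and there is no abort.

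Suppose that $\widetilde{\mathbf z}_j$ is wrong and that worker $j$ survives Step 3. Its claims add up to $\mathbf R\widetilde{\mathbf z}_j\ne\mathbf R\mathbf z_j$, so its claim for some block is wrong. An honest holder audited this claim. By Lemma 4, worker $j$ reported a wrong $\widetilde x$ in that audit, and so it is eliminated in Step 4. At least $n-s$ workers remain, all with correct initial responses. It follows that $\widehat{\mathbf g}=\mathbf g$.

In one trial, the prover sends $(NW+1)(N+1)$ profiles of $N+1$ elements each. The auditor sends $O(N^2W)$ elements, and the holders send at most $\rho$ values. Since $W$ is constant,
$$\kappa=O\big(m\rho^2M(N^3+\rho)\,\ell\log|\mathcal A|\big).$$
Substituting $\rho\le2s$ and $N=O(\log p)$ gives the first bound.

For fractional repetition, omit $\mathbf R$ and the block claims. Audit only ordered pairs of holders with different initial responses. Each audit uses a coordinate on which the two responses differ, with $\mathbb G=\mathcal A$, and the claim is that coordinate of the prover's initial response.

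Every such pair contains a malicious worker, so there are at most $2s\rho$ audits, and $M=\lceil(8/\delta)\ln(2s\rho/\varepsilon)\rceil$ suffices. Every wrong initial response is audited by an honest holder on a wrong coordinate. The preceding argument gives the second bound. ∎

Theorem 4 is proved in Appendix B.

## VIII. Discussion

Our scheme relaxes the model of [4] by assuming private links and allowing a positive error probability. Both relaxations are necessary. Privacy is necessary by Theorem 1. A private-coin scheme with zero error remains correct when its coins are fixed, because the adversary could have guessed them. Theorem 1 therefore applies to it as well.

For fractional repetition with fixed $s$, $m$, and $\mathcal A$, the round bound in Theorem 1 is tight. Run the search of [4] for all disagreeing pairs in parallel, with both workers reporting sums over $\lceil\log p\rceil$ parts at each step. Finish with the voting of Step 4. This deterministic scheme has polylogarithmic overhead and $O(\log p/\log\log p)$ rounds.

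The number of local computations also remains optimal for fractional repetition when the error is small. Let $K=\lfloor s/u\rfloor\le p/m$. The symmetrization attack of [4] has a base case and $K$ alternatives with identical worker responses, each alternative changing a different partial gradient. If $c<K$, then in the base case one of these gradients goes uncomputed with probability at least $1/K$. On that event, the base case and the corresponding alternative yield the same output. Hence $\varepsilon\ge1/(2K)$.

Each trial uses $O(\log p)$ downlink bits per holder. Once the values $x_v$ are available, it costs a worker $O(p\log p+\log^3p)$ group operations. General codes additionally require broadcasting $\mathbf R$.

The improvement is in the number of rounds, and it is asymptotic. The overhead grows as $\log^3p$, compared with $\log p$ for binary search. Our unoptimized choices of $\delta$ and $W$ make the constants too large for present dataset sizes.

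## IX. Conclusion

Below replication $2s+1$, exact Byzantine-resilient gradient coding with polylogarithmic costs takes exactly two rounds when challenges are private, and nearly logarithmically many rounds otherwise. The two-round scheme works with every additive gradient code and needs no more local computations than binary search. Open problems are the optimal power of $\log p$ in two rounds, the removal of the factor $m$ for general assignments, and a construction with practical constants.

## Appendix

### A. Proof of Lemma 1

Let $K=N/20$. Choose each column of $\mathbf H\in\mathbb Z^{K\times N}$ as the sum of four uniform unit vectors, with all choices independent.

If a set of $k\le\delta N$ columns violates property 2, then no row receives exactly one of its $4k$ unit vectors. These vectors therefore occupy at most $2k$ rows. The probability that some set of size $k$ does so is at most
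$$\binom Nk\binom K{2k}\Big(\frac{2k}K\Big)^{4k}\le\Big(\frac{4e^3kN}{K^2}\Big)^k\le(1600e^3\delta)^k\le3^{-k}.$$
The sum over $k\ge1$ is at most $1/2$, so a matrix with property 2 exists.

For binary $v$, the vector $\mathbf Hv$ has nonnegative entries with sum at most $80K$. It takes at most $\binom{81K}K\le(81e)^K\le2^{N/2}$ values. Some value $\sigma$ thus has at least $2^{N/2}\ge p$ preimages. ∎

### B. Proof of Theorem 4

We use the protocol of Goldwasser, Kalai, and Rothblum [18], in the form analyzed in [19, Section 4.6]. Fix an output bit of the circuit and a finite field $\mathbb F$ of characteristic two. Write $X_v$ for the input bits.

The protocol has $L=O(D\log(DS))$ steps. In step $k$, the prover sends a univariate polynomial of degree at most $\Delta=O(\log(DS))$ and receives a uniform $z_k\in\mathbb F$. It has the following properties.

- The honest polynomial $P_k$ is determined by the input and $z_1,\dots,z_{k-1}$.
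- Without reading the input, the verifier either rejects or derives a final claim for $\sum_vw_v(z)X_v$. The coefficients $w_v(z)$ depend only on $z$.
- An honest prover is not rejected, and its final claim is true.
- If the claimed output bit is false, the verifier does not reject, and the final claim is true, then some transmitted polynomial satisfies $\widetilde P_k\ne P_k$ and $\widetilde P_k(z_k)=P_k(z_k)$.

For each ordered pair of workers with different initial responses, choose an output bit on which they differ. There are at most $n^2$ pairs. For each pair, run $J=\lceil(L+1)\ln(3n^2/\varepsilon)\rceil$ independent sessions in parallel. The sessions use the comparison of prefixes from [10].

In a session, draw $z\in\mathbb F^L$ and $k\in[L+1]$ uniformly. In round 1, the prover receives $z$ but not $k$, and returns all $L$ polynomials. It is eliminated if the verifier rejects them. In the same round, it answers the first-round queries of an audit of its final claim. This audit has values $x_v=w_v(z)X_v$, with the input bits labeled as in Lemma 1. The auditor's task depends on $k$.

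- If $k\le L$, the auditor receives only $z_1,\dots,z_{k-1}$ and returns the $k$-th polynomial. The prover is eliminated if the two polynomials differ but agree at $z_k$. The audit is discarded.
- If $k=L+1$, the auditor receives $z$, and the audit is carried out. In round 2, all workers report each candidate bit $X_y$, and the prover's report determines $\widetilde x$. A rejected prover is eliminated.

Eliminations take effect after round 2. The main node then applies Step 4 of Section VII-C to the reported bits, and outputs the initial response of any remaining worker.

When $k\le L$, the adversary does not know $z_k$ in a session with an honest prover. The polynomial test thus eliminates an honest prover with probability at most $\Delta/|\mathbb F|$ per session. Choose the smallest $\mathbb F$ with $|\mathbb F|\ge3n^2J\Delta/\varepsilon$, so that these events have total probability at most $\varepsilon/3$. With $M=\lceil(8/\delta)\ln(3n^2J/\varepsilon)\rceil$, the exceptional events of Lemmas 3 and 4 also have total probability at most $\varepsilon/3$.

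Consider a prover with a wrong initial response and an honest auditor. The prover's first-round responses are independent of the indices $k$ of these sessions. Unless the verifier rejects, each session has a *successful* index: either a step at which $\widetilde P_k\ne P_k$ but the two agree at $z_k$, or $L+1$ if the final claim is false. The probability that no session draws a successful index is at most
$$\Big(1-\frac1{L+1}\Big)^J\le\frac{\varepsilon}{3n^2}.$$
A successful index $k\le L$ eliminates the prover directly. If a successful index $L+1$ is drawn, then by Lemma 4 the prover is rejected or reports a wrong bit, and in the latter case voting eliminates it.

Thus, except with probability $\varepsilon$, all honest workers remain and every worker with a wrong initial response is eliminated. As before, voting uses at most $\lfloor s/u\rfloor$ local computations. The workers send
$$O\big(n^2J(L\Delta+M(\log^3S+n))\big)$$
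field elements, and $n\le2s$. This gives the stated overhead. ∎
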